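\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\F}{\mathsf{F}}
\newcommand{\Fw}{\mathsf{F}_{\omega}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\CL}{\mathsf{L}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Le}{\mathsf{Le}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Miss}{\mathsf{Miss}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\Bool}{\mathsf{Bool}}
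\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\dn}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{The Non-Conservativity of System $\Fw$ over System $\F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
System $\Fw$ extends System $\F$ with quantification over type operators. We prove that this
extension inhabits types of $\F$ that are empty in $\F$, contrary to a conservativity statement
in the literature. With each $\Pi_1$ sentence of arithmetic we associate a closed type of $\F$.
For $n\geq2$, the type is inhabited in the fragment $\F_{n+1}$ of $\Fw$ exactly when the sentence
is provable in arithmetic of order $n$. It is inhabited in $\F$ only if the sentence is provable in
Peano arithmetic. Hence the consistency of Peano arithmetic separates $\F_3$ from $\F$, and each
further order inhabits new types of $\F$. The construction combines a negative translation with a
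\emph{reification} of predicates as propositions, by which a single formula of $\F$ yields induction
for predicates of any order. As consequences, the inclusion of $\F$ in $\Fw$ is not fully abstract,
and $\F_3$ has a non-recursive speed-up over $\F$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Quantification over type operators makes System $\Fw$ a stronger programming language than System
$\F$. Along the hierarchy $\F=\F_2\subset\F_3\subset\cdots\subset\Fw$, obtained by bounding the
order of kinds, each level defines new functions on the Church numerals \cite{Girard72}. But these
functions belong to a type that was inhabited to begin with, so they do not separate the systems as
logics. The logical question is one of conservativity: if a type of $\F$ is inhabited in $\Fw$, is
it inhabited in $\F$? In other words, is intuitionistic propositional logic of higher order
conservative over its second-order fragment?

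An affirmative answer is stated in Geuvers' study of conservativity in the $\lambda$-cube
\cite{Geuvers93,Geuvers94}. It is derived from completeness with respect to complete Heyting
algebras, with propositional quantifiers ranging over the whole algebra. This step is delicate,
because completing the Lindenbaum algebra enlarges the range of the quantifiers. For the analogous
Kripke semantics, completeness was later shown to fail \cite{Skvortsov97,Kremer97}. That failure
does not decide conservativity, since a formula valid in all those Kripke models need not be
provable in $\Fw$. We know of no other argument for conservativity, and of no earlier
counterexample.

Here we show that the answer is negative, at every level of the hierarchy. For predicate logic one
would appeal at once to G\"odel's theorem. In propositional logic there are no individuals, but
propositions can play their role, and a first-order language can be interpreted by a negative
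translation. In this way a formula of $\F$ can say: \emph{there are infinitely many individuals, and
some of them form a segment of arithmetic in which the $\Pi_1$ sentence $\pi$ fails}. The difficulty
is to say that the segment is \emph{finite}. That takes an induction axiom which applies to the
predicates of $\Fw$, and a formula of $\F$ cannot quantify over predicates.

We overcome this by turning a predicate $A(a)$ into one proposition,
$\exists b.\,\Mark(b)\wedge A(b)$. In Kripke terms, each element of the segment is given a world at
which that element alone is marked, and the proposition records, world by world, which elements
satisfy $A$. Three hypotheses, all formulas of $\F$, allow us to read the predicate back and to
reason by induction on it. The outcome is a closed type $\Phi$ of $\F$ whose provability follows
that of $\pi$, as summarized in Fig.~\ref{fig:summary}.

\begin{figure}[ht]
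\[
\begin{array}{ccc}
\boxed{\Z_n\vdash\pi}
&
\begin{array}{c}
\xrightarrow{\quad\text{negative translation and reification }(n\geq2)\quad}\\
\xleftarrow[\quad\text{Kripke models with countably many upsets }(n\geq1)\quad]{}
\end{array}
&
\boxed{\F_{n+1}\vdash\Phi}\\[3ex]
\text{Arithmetic of order }n&&\text{Types of }\F
\end{array}
\]
\caption{From arithmetic to types, and back}\label{fig:summary}
\end{figure}

\textbf{Plan of the paper.} Section~\ref{sec:back} fixes the systems and the classical facts we
use. Section~\ref{sec:forth} builds the type $\Phi$ and turns arithmetical proofs into inhabitants.
Section~\ref{sec:return} goes in the opposite direction. Section~\ref{sec:sep} separates the
systems, and Section~\ref{sec:conc} concludes. The proofs are collected in
Appendix~\ref{sec:proofs}.

\section{Background}\label{sec:back}

\textbf{The systems $\F_n$.} Kinds and constructors of $\Fw$ \cite{Girard72} are given by
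\[
\kappa::=*\mid\kappa\to\kappa'
\qquad\qquad
A,B::=X\mid A\to B\mid\forall X^{\kappa}.A\mid\lambda X^{\kappa}.A\mid A\,B .
\]
Constructors are simply kinded and are taken up to $\beta$-conversion. Those of kind $*$ are called
types or formulas, and lower-case letters stand for variables of kind $*$. Terms and their typing
are as usual; logically, one has introduction and elimination rules for $\to$ and $\forall$.

Let $\ord(*)=0$ and $\ord(\kappa\to\kappa')=\max(\ord(\kappa)+1,\ord(\kappa'))$. For $n\geq2$, the
system $\F_n$ is the fragment in which all variables and constructors have kinds of order at most
$n-2$. Thus $\F_2$ is System $\F$. We write $\F_n\vdash A$ when $A$ is inhabited in $\F_n$. The
other connectives are defined, and obey the intuitionistic rules:
\[
\begin{array}{ll}
\bot:=\forall p.\,p & A\wedge B:=\forall p.\,(A\to B\to p)\to p\\
\neg A:=A\to\bot & A\vee B:=\forall p.\,(A\to p)\to(B\to p)\to p\\
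A\leftrightarrow B:=(A\to B)\wedge(B\to A)\qquad &
\exists a.A:=\forall p.\,(\forall a.\,A\to p)\to p .
\end{array}
\]
Implication associates to the right and binds less tightly than $\wedge$ and $\vee$. Normalization,
confluence and subject reduction for terms are needed only for the corollaries in
Section~\ref{sec:sep}.

\textbf{Kripke models.} Let $W$ be a poset of \emph{worlds}. The kind $*$ is interpreted as the set
of all upsets of $W$, and $\kappa\to\kappa'$ as a full function space. Given values for the free
variables, abstraction and application have their set-theoretic meaning, $\sem{\forall X^\kappa.A}$
is the intersection of the values of $A$ over all values of $X$, and
\[
\sem{A\to B}=\{\xi\mid\text{every }\eta\geq\xi\text{ in }\sem A\text{ is in }\sem B\}.
\]
We write $\xi\Vdash A$ for $\xi\in\sem A$. The defined $\bot,\wedge,\vee,\exists$ denote the empty
set, intersection, binary union and union. Provable formulas have value $W$. Notice that
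$A_1\to\cdots\to A_k\to B$ has value $W$ iff each world forcing all the $A_i$ forces $B$.

\textbf{Classical logic and arithmetic.} Relational types are $\iota$, of order $0$, and
$[\tau_1,\dots,\tau_k]$ with $k\geq1$, of order one more than the largest order of a $\tau_i$.
Classical logic of order $n$, written $\CL_n$, has variables of all types of order less than $n$.
Its primitives are $\bot,\to,\forall$, and the other connectives are the classical abbreviations.
It has the natural deduction rules for $\to$ and $\forall$, the axioms $\neg\neg\varphi\to\varphi$,
and the comprehension axioms $\exists X\forall\vec x\,(X(\vec x)\leftrightarrow\varphi)$, with $X$
not free in $\varphi$. The only terms of a type other than $\iota$ are variables. We assume neither
equality nor extensionality in $\CL_n$.

Arithmetic of order $n$, written $\Z_n$, adds equality, extensionality, the Peano axioms and
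induction for all formulas. So $\Z_1$ is Peano arithmetic $\PA$. We use two classical results.
\begin{itemize}
\item[(G)] For $n\geq1$, the $\Pi_1$ sentence $\Con(\Z_n)$ is provable in $\Z_{n+1}$ and not in
$\Z_n$ \cite{Godel31,Tarski35}.
\item[(D)] Let $\Inf$ be the sentence saying that $\approx$ is an equivalence relation, that
$x\approx y\leftrightarrow x^+\approx y^+$, and that $\neg(x^+\approx0)$. For $n\geq2$, $\Z_n$ is
interpretable in $\CL_n+\Inf$. The \emph{numbers} form the least $\approx$-invariant class
containing $0$ and closed under $(\cdot)^+$, equality is $\approx$, addition and multiplication are
defined by recursion, and relation variables are relativized to hereditarily extensional relations
\cite{Dedekind88,Gandy56}.
\end{itemize}
By comprehension, induction on the numbers of (D) holds for every $\approx$-invariant formula,
whatever other symbols it contains.

\textbf{Segments.} A \emph{segment sentence} is a first-order sentence $\theta$, without equality,
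in a binary symbol $\Le$ and ternary symbols $\Add$ and $\Mul$. We read them as $\leq$ and the
graphs of addition and multiplication. Let $\theta^{\leq N}$ be the arithmetical formula saying
that $\theta$ holds in $[0,N]=\{0,\dots,N\}$, obtained by bounding all quantifiers by $N$, and let
\[
\pi_\theta:=\forall N\,\neg\,\theta^{\leq N}.
\]
The following normal form is standard.

\begin{prop}\label{prop:seg}
From a $\Pi_1$ sentence $\pi$ one can compute a segment sentence $\theta$ such that
$\PA\vdash\pi\leftrightarrow\pi_\theta$.
\end{prop}

\section{From arithmetic to types}\label{sec:forth}

In this section we first describe, in classical logic, a counterexample to $\pi_\theta$. Next we
translate the description into $\F$. Finally we add the hypotheses that make the counterexample
finite.

\textbf{Describing a counterexample.} Let $\mathcal L$ be the language with constants $0,\lo,\hi$,
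the function symbol $(\cdot)^+$, and the relation symbols $\approx,\Dom,\Le,\Add,\Mul$, where $\Dom$
is unary. The first-order sentence $\Seg$ of Table~\ref{tab:seg} says that $\Dom$ looks like a
segment of arithmetic with end points $\lo$ and $\hi$. Put
\[
\Theta_\theta:=\Inf\wedge\Seg\wedge\theta^{\Dom},
\]
where $\theta^{\Dom}$ is $\theta$ relativized to $\Dom$. The finiteness of the segment is expressed
by $\Reach(\hi)$, where $\Reach$ is the second-order formula
\[
\Reach(z):=\forall X\,\bigl(X(\lo)\to\forall xy\,(\Step(x,y)\to X(x)\to X(y))\to X(z)\bigr).
\]

\begin{table}[ht]
\[
\begin{array}{rcl}
x\doteq y&:=&\Le(x,y)\wedge\Le(y,x)\\
x<y&:=&\neg\Le(y,x)\\
\Next(x,y)&:=&x<y\wedge\neg\exists z\,(\Dom(z)\wedge x<z\wedge z<y)\\
\Step(x,y)&:=&\Dom(x)\wedge\Dom(y)\wedge(x\doteq y\vee\Next(x,y))
\end{array}
\]
\[
\begin{array}{ll}
(S_1)&\Dom(\lo)\wedge\Dom(\hi)\\
(S_2)&\Le\text{ is a total preorder with }\lo\text{ least and }\hi\text{ greatest}\\
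(S_3)&\Add\text{ and }\Mul\text{ are invariant under }\doteq\\
(S_4)&(\Add(x,\lo,z)\leftrightarrow z\doteq x)\wedge(\Mul(x,\lo,z)\leftrightarrow z\doteq\lo)\\
(S_5)&\Next(y,y')\to\bigl(\Add(x,y',z')\leftrightarrow\exists z\,(\Add(x,y,z)\wedge\Next(z,z'))\bigr)\\
(S_6)&\Next(y,y')\to\bigl(\Mul(x,y',z')\leftrightarrow\exists z\,(\Mul(x,y,z)\wedge\Add(z,x,z'))\bigr)
\end{array}
\]
\caption{The sentence $\Seg$ is the conjunction of $(S_1)$--$(S_6)$. Free variables are universally
quantified, and all quantifiers range over $\Dom$.}\label{tab:seg}
\end{table}

\begin{prop}\label{prop:classical}
Let $n\geq2$. If $\Z_n\vdash\pi_\theta$, then $\CL_n\vdash\Theta_\theta\to\neg\Reach(\hi)$.
\end{prop}

\textbf{The negative translation.} Fix the propositional variables
\[
r,\ s,\ t,\ u,\ c,\ \ell,\ h,\ q_0,\ q_1,\ q_2,\ q_3,\ p_{\Le},\ p_{\Add},\ p_{\Mul},
\]
called the \emph{parameters}, and keep all other variables distinct from them. The parameter $t$ is
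the answer type of the translation. Define
\[
\dn A:=(A\to t)\to t\qquad\qquad\Miss_i(A):=q_i\to\neg\neg A\to u\quad(0\leq i\leq3).
\]
A formula $A$ of $\F_n$ is \emph{stable} if $\F_n\vdash\dn A\to A$.

The translation $(\cdot)^\circ$ is in Table~\ref{tab:neg}. Individuals become propositions and
relations become type operators. It preserves the order of types, so first-order formulas become
formulas of $\F$. In this section, all we need to know about the last three clauses is that they
produce stable formulas. Their shape is explained by the models of Section~\ref{sec:return}. We
write $\varphi^\circ(A,B)$ for the result of substituting $A,B$ for $x,y$ in $\varphi(x,y)^\circ$,
and similarly for other arities.

\begin{table}[ht]
\[
\iota^\circ=*\qquad\qquad[\tau_1,\dots,\tau_k]^\circ=\tau_1^\circ\to\cdots\to\tau_k^\circ\to*
\]
\[
x^\circ=x\qquad\lo^\circ=\ell\qquad\hi^\circ=h\qquad0^\circ=\bot\qquad
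(e^+)^\circ=\forall p.\,p\vee(p\to e^\circ)
\]
\[
\begin{array}{rcl}
\bot^\circ&=&t\\
(\varphi\to\psi)^\circ&=&\varphi^\circ\to\psi^\circ\\
(\forall x^\tau\varphi)^\circ&=&\forall x^{\tau^\circ}.\,\varphi^\circ\\
X(e_1,\dots,e_k)^\circ&=&\dn{X\,e_1^\circ\cdots e_k^\circ}\\[1ex]
(e_1\approx e_2)^\circ&=&\dn{c\to(e_1^\circ\leftrightarrow e_2^\circ)}\\
\Dom(e)^\circ&=&((u\to\neg e^\circ)\to t)\ \wedge\
 \forall b.\,\dn{(u\wedge e^\circ\to b)\vee(u\wedge e^\circ\to\neg b)}\\
R(e_1,\dots,e_k)^\circ&=&\bigl(p_R\to\Miss_1(e_1^\circ)\vee\cdots\vee\Miss_k(e_k^\circ)\bigr)\to t
\end{array}
\]
\caption{The negative translation, from $\CL_n$ to $\F_{n+1}$. Here $R$ is one of
$\Le,\Add,\Mul$, and the bound variables $p,b$ are fresh.}\label{tab:neg}
\end{table}

\begin{prop}\label{prop:neg}
Let $\varphi$ be a formula of $\CL_n$ over $\mathcal L$. Then $\varphi^\circ$ is a stable formula of
$\F_{n+1}$. If $\CL_n\vdash\varphi$, then $\F_{n+1}\vdash\varphi^\circ$.
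\end{prop}

\textbf{Reification.} When $\Z_n\vdash\pi_\theta$, the last two propositions give a proof of
$\Theta_\theta^\circ\to\Reach^\circ(h)\to t$. Only $\Reach^\circ(h)$ prevents this from being a
formula of $\F$. We replace it with the hypotheses of Table~\ref{tab:reif}, which are formulas of
$\F$. Read $\At(p,a)$ as ``$p$ holds at the place where $a$ is marked''. Then $H_1$ is a weak form
of uniqueness of the marked element, $H_2$ says that a stable proposition does not depend on the
place, and $H_3$ is induction for the predicates $\At(p,\cdot)$.

\begin{table}[ht]
\[
\begin{array}{rcl}
\Mark(a)&:=&\Dom^\circ(a)\wedge(\Miss_0(a)\to s)\\
\At(p,a)&:=&\Mark(a)\to p\vee s\\[1ex]
H_1&:=&\forall ab.\ \Mark(a)\to\Mark(b)\to\Step^\circ(a,b)\vee s\\
H_2&:=&\forall ap.\ \Dom^\circ(a)\to\At(\dn p,a)\to\dn p\vee r\\
H_3&:=&\forall p.\ \At(p,\ell)\to
 \bigl(\forall ab.\,\Step^\circ(a,b)\to\At(p,a)\to\At(p,b)\vee r\bigr)\to\At(p,h)\vee r
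\end{array}
\]
\caption{The hypotheses for reification}\label{tab:reif}
\end{table}

\begin{thm}[Reification]\label{thm:reif}
Let $n\geq2$ and let $A(a)$ be a stable formula of $\F_n$. In $\F_n$, the formula $A(h)\vee r$ is
derivable from $H_1$, $H_2$, $H_3$ and
\[
\Dom^\circ(h),\qquad A(\ell),\qquad\forall ab.\,\Step^\circ(a,b)\to A(a)\to A(b).
\]
\end{thm}

The same three hypotheses serve for every $n$. We can now define the announced closed type of $\F$,
in which $\vec\forall$ binds all the parameters:
\[
\Phi_\theta\ :=\ \vec\forall.\ \ \Theta_\theta^\circ\to H_1\to H_2\to H_3\to t\vee r .
\]

\begin{thm}\label{thm:forth}
Let $n\geq2$. If $\Z_n\vdash\pi_\theta$, then $\F_{n+1}\vdash\Phi_\theta$.
\end{thm}

\section{Back to arithmetic}\label{sec:return}

We now turn a segment satisfying $\theta$ into a Kripke model refuting $\Phi_\theta$. Then we
observe that the model is small enough to be handled inside arithmetic.

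\textbf{The model of a segment.} Let $D=\{0,\dots,N\}$. The poset $W_N$ and the values of the
parameters are given in Table~\ref{tab:model}. The elements of $D$ are maximal worlds. Below each
$d\in D$ there are four \emph{ports} $(i,d)$. A tuple in one of the three relations is a world,
which reaches its $i$-th component through an $i$-port. The tuples and an infinite descending chain
lie above a world $v$, where the negative translation is evaluated. Below $v$ there is, for each
$d$, a world $w_d$ that marks $d$ through the port $(0,d)$. Below these is the world $o$, where
$\Phi_\theta$ will fail.

\begin{table}[ht]
\[
\begin{array}{ll}
\text{Worlds:}&o,\quad v,\quad d,\quad w_d,\quad(i,d)\qquad(d\in D,\ 0\leq i\leq3)\\
&(R,d_1,\dots,d_k)\qquad(R\in\{\Le,\Add,\Mul\},\ R(d_1,\dots,d_k)\text{ true in }[0,N])\\
&c_j\qquad(j\in\mathbb N)\\[1ex]
\text{Order generated by:}&o<w_d\qquad w_d<v\qquad w_d<(0,d)\qquad(i,d)<d\\
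&v<(R,d_1,\dots,d_k)<(i,d_i)\quad(1\leq i\leq k)\qquad v<c_{j+1}<c_j
\end{array}
\]
\[
\begin{array}{lll}
\sem r=W_N\setminus\{o\}&\sem u=D&\sem\ell=\{0\}\\
\sem s=W_N\setminus\{o,w_0,\dots,w_N\}&\sem{q_i}=D\cup\{(i,d)\mid d\in D\}\quad&\sem h=\{N\}\\
\sem t=W_N\setminus\{o,w_0,\dots,w_N,v\}\quad&\sem c=\{c_j\mid j\in\mathbb N\}
\end{array}
\]
\[
\sem{p_R}=\text{the upset generated by the worlds }(R,d_1,\dots,d_k)
\]
\caption{The Kripke model $W_N$}\label{tab:model}
\end{table}

\begin{thm}[Countermodel]\label{thm:model}
If $\theta$ holds in $[0,N]$, then $\Theta_\theta^\circ$, $H_1$, $H_2$ and $H_3$ have value $W_N$,
and $o\nVdash\Phi_\theta$.
\end{thm}

\textbf{Arithmetizing the model.} Apart from the chain, $W_N$ is finite. So an upset is determined
by a finite set together with the number of worlds $c_j$ it contains, possibly $\omega$. Upsets are
therefore coded by natural numbers, a propositional quantifier becomes a number quantifier, and a
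quantifier over a kind of order $k$ becomes a quantifier over a relational type of order $k$. This
is why the witness of $\Inf$ was chosen to be a chain: an infinite antichain would cost one more
order.

\begin{thm}\label{thm:back}
Let $n\geq1$. If $\F_{n+1}\vdash\Phi_\theta$, then $\Z_n\vdash\pi_\theta$.
\end{thm}

\section{Separating the systems}\label{sec:sep}

\textbf{Inhabitation.} For a $\Pi_1$ sentence $\pi$, let $\Phi[\pi]$ be $\Phi_\theta$, with $\theta$
given by Proposition~\ref{prop:seg}. It is a closed type of $\F$, computable from $\pi$.

\begin{thm}[Non-conservativity]\label{thm:main}\quad
\begin{enumerate}
\item If $\F\vdash\Phi[\pi]$, then $\PA\vdash\pi$.
\item For $n\geq2$, $\F_{n+1}\vdash\Phi[\pi]$ iff $\Z_n\vdash\pi$.
\item For $n\geq2$, the type $\Phi[\Con(\Z_{n-1})]$ is inhabited in $\F_{n+1}$ and not in $\F_n$.
\end{enumerate}
\end{thm}

In particular $\Phi[\Con(\PA)]$ is inhabited in $\F_3$, hence in $\Fw$ and in the Calculus of
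Constructions, but not in $\F$. The example also locates the failure in the semantic argument for
conservativity. Since $\Fw$ is sound for complete Heyting algebras with unrestricted quantifiers,
$\Phi[\Con(\PA)]$ is valid in all of them. So $\F$ is not complete for that semantics.

\textbf{Contextual equivalence.} Let $\Bool=\forall p.\,p\to p\to p$, with closed normal inhabitants
$\true$ and $\false$. Closed terms $M,M'$ of a closed type $A$ are \emph{contextually equivalent} in
$\F_n$ if $KM=_\beta KM'$ for every closed term $K:A\to\Bool$ of $\F_n$. The inclusion of one system
in another is \emph{fully abstract} if it preserves and reflects this relation.

\begin{cor}\label{cor:fa}
For each $n\geq2$ there are two closed terms of $\F$ that are contextually equivalent in $\F_n$ and
not in $\F_{n+1}$. Hence the inclusion of $\F$ in $\Fw$ is not fully abstract.
\end{cor}

\textbf{Length of proofs.} Even when a formula is provable in both systems, removing the type
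operators from its proof has no computable cost bound.

\begin{cor}\label{cor:speed}
There is no computable function $g$ such that every closed theorem of $\F$ with an $\F_3$-derivation
of size $m$ has an $\F$-derivation of size at most $g(m)$.
\end{cor}

\section{Conclusions}\label{sec:conc}

\textbf{Contributions.} We showed that each level of $\Fw$ inhabits new types of $\F$. We measured
the gain exactly on the types $\Phi[\pi]$, where $\F_{n+1}$ has the strength of $\Z_n$ for all
$n\geq2$. The main tool is Theorem~\ref{thm:reif}, which extracts induction for stable predicates of
arbitrary order from three formulas of $\F$. The phenomenon is specific to intuitionistic logic:
classical second-order propositional logic is complete for truth tables, so its higher-order
extensions are conservative.

\textbf{Related work.} The use of propositions as individuals, with relations coded by implications,
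comes from the undecidability proofs for $\F$ of Gabbay, L\"ob and Sobolev
\cite{Gabbay74,Lob76,Sobolev77}; see also S{\o}rensen and Urzyczyn \cite{SU10}. Skvortsov
\cite{Skvortsov97} and Kremer \cite{Kremer97} read classical structures off Kripke frames with
unrestricted propositional quantifiers, and this is the closest earlier work. In those models every
upset is a proposition by definition. Here the proposition that represents a predicate has to be
constructed, and shown to represent it, inside $\Fw$.

The negative translation with a variable as answer type is the G\"odel--Gentzen translation combined
with Friedman's trick \cite{Friedman78}. The operator $\forall p.\,p\vee(p\to a)$, our successor, is
known from Esakia's work on the modalized Heyting calculus \cite{Esakia06}. Separation by consistency
statements is the standard method for predicate logics of different orders.

\textbf{Future work.} Item 1 of Theorem~\ref{thm:main} is only an upper bound, and it remains to
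determine for which $\pi$ the type $\Phi[\pi]$ is inhabited in $\F$. Our separating types are large,
since they contain a consistency statement. It would be interesting to find a short one, and to know
for which quantifier patterns conservativity does hold.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:back}}

\noindent\textbf{Proposition~\ref{prop:seg}.} From a $\Pi_1$ sentence $\pi$ one can compute a
segment sentence $\theta$ such that $\PA\vdash\pi\leftrightarrow\pi_\theta$.

\begin{proof}
Put $\neg\pi$ in negation normal form. In each literal and each quantifier bound, name the values of
the terms by existentially quantified variables. Specify those values with $\Add$ and $\Mul$, using
$\Add(y,y,y)$ for $y=0$ and $\Mul(y,y,y)\wedge\neg\Add(y,y,y)$ for $y=1$. Express equality with
$\Le$. This gives a segment sentence $\theta$, equivalent to $\neg\pi$ in $\PA$, which is built from
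literals by $\wedge$, $\vee$, $\exists$ and universal quantifiers bounded by a variable.

For each formula $\varphi(\vec x)$ built in this way, $\PA$ proves:
\begin{itemize}
\item if $\vec x\leq N\leq N'$, then $\varphi^{\leq N}$ implies both $\varphi^{\leq N'}$ and
$\varphi$;
\item $\varphi$ implies $\varphi^{\leq N}$ for some $N\geq\vec x$.
\end{itemize}
This is an induction on $\varphi$, with collection used for the bounded universal quantifier. Hence
$\PA\vdash\theta\leftrightarrow\exists N\,\theta^{\leq N}$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:forth}}

\noindent\textbf{Proposition~\ref{prop:classical}.} Let $n\geq2$. If $\Z_n\vdash\pi_\theta$, then
$\CL_n\vdash\Theta_\theta\to\neg\Reach(\hi)$.

\begin{proof}
We reason in $\CL_n$ from $\Theta_\theta$ and $\Reach(\hi)$. By (D), the numbers defined from $\Inf$
satisfy $\pi_\theta$. Numbers are considered modulo $\approx$, and elements of $\Dom$ modulo
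$\doteq$. Maps between them are binary relations invariant under these equivalences.

Call $x$ \emph{counted} if $\Dom(x)$ and, for some number $N$, there is an order isomorphism from
$[0,N]$ to $I_x=\{z\mid\Dom(z)\wedge\Le(z,x)\}$. This is a second-order formula. By $(S_1)$ and
$(S_2)$, $\lo$ is counted, with $N=0$. Let $x$ be counted, with number $N$, and assume $\Step(x,y)$.
If $x\doteq y$, then $I_y=I_x$. If $\Next(x,y)$, then $I_y$ consists of $I_x$ and the class of $y$,
which lies above $I_x$; so the isomorphism extends by $N+1\mapsto y$. In both cases $y$ is counted.

By comprehension and $\Reach(\hi)$, $\hi$ is counted. As $\hi$ is greatest, we have an order
isomorphism from some $[0,N]$ to $\Dom$. Use it, and $(S_3)$, to transport $\Add$ and $\Mul$ to
$[0,N]$. Under the isomorphism $\lo$ is $0$, and $\Next(y,y')$ means $y'=y+1$.

We claim that $\Add(x,y,z)$ iff $x+y=z$, for all $x,y,z\leq N$. The proof is by induction on $y$.
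The base is $(S_4)$. For $y+1\leq N$, by $(S_5)$ and the induction hypothesis,
\[
\Add(x,y+1,z')\iff\exists z\leq N\,(x+y=z\wedge z+1=z')\iff x+y+1=z'.
\]
In the same way, $(S_4)$ and $(S_6)$ give that $\Mul(x,y,z)$ iff $xy=z$. So $\theta^{\Dom}$ yields
$\theta^{\leq N}$, contradicting $\pi_\theta$.
\end{proof}

\noindent\textbf{Proposition~\ref{prop:neg}.} Let $\varphi$ be a formula of $\CL_n$ over
$\mathcal L$. Then $\varphi^\circ$ is a stable formula of $\F_{n+1}$. If $\CL_n\vdash\varphi$, then
$\F_{n+1}\vdash\varphi^\circ$.

\begin{proof}
The types of $\CL_n$ have order at most $n-1$, so their translations are kinds of $\F_{n+1}$. The
formula $t$ is stable. If $B$ and $B'$ are stable, then so are $A\to B$, $\forall X.B$ and
$B\wedge B'$. Inspection of Table~\ref{tab:neg} now shows that each $\varphi^\circ$ is stable.

The second claim is proved by induction on derivations. The translation commutes with $\to$,
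$\forall$ and substitution of terms, so it preserves the rules. It remains to consider the axioms.

Case $\neg\neg\varphi\to\varphi$. The translation is $\dn{\varphi^\circ}\to\varphi^\circ$, which
holds by stability.

Case $\exists X\forall\vec x\,(X(\vec x)\leftrightarrow\varphi)$. Unfolding the classical
abbreviations, we must derive $t$ from
\[
\forall X.\ \Bigl(\forall\vec x.\ \bigl((\dn{X\vec x}\to\varphi^\circ)\to
(\varphi^\circ\to\dn{X\vec x})\to t\bigr)\to t\Bigr)\to t .
\]
Instantiate $X$ with $\lambda\vec x.\,\varphi^\circ$, a constructor of $\F_{n+1}$. Then
$\dn{X\vec x}$ becomes $\dn{\varphi^\circ}$. Both $\dn{\varphi^\circ}\to\varphi^\circ$ and
$\varphi^\circ\to\dn{\varphi^\circ}$ are provable, and $t$ follows.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:reif}} (Reification)\textbf{.} For stable $A(a)$, the formula
$A(h)\vee r$ is derivable from $H_1$, $H_2$, $H_3$, $\Dom^\circ(h)$, $A(\ell)$ and
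\begin{equation}\label{eq:closed}
\forall ab.\,\Step^\circ(a,b)\to A(a)\to A(b).
\end{equation}

\begin{proof}
We reason intuitionistically, in $\F_n$. Let $P:=\exists b.\,\Mark(b)\wedge A(b)$. We first derive
\begin{align}
&\forall a.\ A(a)\to\At(P,a),\label{eq:in}\\
&\forall a.\ \Dom^\circ(a)\to\At(P,a)\to A(a)\vee r.\label{eq:out}
\end{align}

For (\ref{eq:in}): from $A(a)$ and $\Mark(a)$ we obtain $P$, with witness $a$, and hence $P\vee s$.

For (\ref{eq:out}): assume $\Dom^\circ(a)$ and $\At(P,a)$. We claim $\At(\dn{A(a)},a)$. So assume
$\Mark(a)$; the goal is $\dn{A(a)}\vee s$. From $\At(P,a)$ we have $P\vee s$, and in the case $s$ we
are done. Otherwise take $b$ with $\Mark(b)$ and $A(b)$. By $H_1$, either $s$ holds, and we are done
again, or $\Step^\circ(b,a)$ holds. In that case (\ref{eq:closed}) gives $A(a)$, hence $\dn{A(a)}$.
This proves the claim. Now $H_2$, with $p:=A(a)$, gives $\dn{A(a)}\vee r$, and stability gives
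$A(a)\vee r$.

Next we apply $H_3$ with $p:=P$. Its first premise, $\At(P,\ell)$, follows from $A(\ell)$ by
(\ref{eq:in}). For the second premise, assume $\Step^\circ(a,b)$ and $\At(P,a)$. Since
$\Step(x,y)\to\Dom(x)$ is provable in first-order logic, Proposition~\ref{prop:neg} gives
$\Dom^\circ(a)$. Then we obtain in turn
\[
A(a)\vee r\quad\text{by (\ref{eq:out})},\qquad
A(b)\vee r\quad\text{by (\ref{eq:closed})},\qquad
\At(P,b)\vee r\quad\text{by (\ref{eq:in})}.
\]
So $H_3$ yields $\At(P,h)\vee r$. By $\Dom^\circ(h)$ and (\ref{eq:out}), we conclude $A(h)\vee r$.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:forth}.} Let $n\geq2$. If $\Z_n\vdash\pi_\theta$, then
$\F_{n+1}\vdash\Phi_\theta$.

\begin{proof}
The following are theorems of $\CL_n$, the last one by Proposition~\ref{prop:classical}:
\[
\begin{array}{ll}
\Theta_\theta\to\Dom(\hi),&\Reach(\lo),\\
\forall xy\,(\Step(x,y)\to\Reach(x)\to\Reach(y)),\qquad&\Theta_\theta\to\neg\Reach(\hi).
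\end{array}
\]
By Proposition~\ref{prop:neg}, their translations are theorems of $\F_{n+1}$, and $\Reach^\circ(a)$
is stable. Assume $\Theta_\theta^\circ$, $H_1$, $H_2$ and $H_3$. The first three translations supply
the remaining premises of Theorem~\ref{thm:reif} for $A(a):=\Reach^\circ(a)$. Thus
$\Reach^\circ(h)\vee r$. The fourth gives $\Reach^\circ(h)\to t$, so $t\vee r$. Discharge the
assumptions and generalize over the parameters.
\end{proof}

\subsection{Proofs of Section~\ref{sec:return}}

Fix $N$, and write $W=W_N$ and $T=\sem t$. We use $a,b,p$ both for variables and for the upsets
assigned to them. An upset $a$ \emph{names} $d$ if $a\cap D=\{d\}$. Let
$|a|\in\mathbb N\cup\{\omega\}$ be such that $c_j\in a$ iff $j<|a|$. Every $d\in D$ is maximal, so
every subset of $D$ is an upset. Every $d\in D$ lies above $v$, through the world $(\Le,d,d)$.
Theorem~\ref{thm:model} rests on the next three lemmas.

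\begin{lem}\label{lem:basic}\quad
\begin{enumerate}
\item $\sem{A\to t}$ is $T$ if $v\Vdash A$, and $W$ otherwise. Hence $\sem{\dn A}$ is $W$ if
$v\Vdash A$, and $T$ otherwise.
\item $\xi\nVdash\Miss_i(a)$ iff $\xi\leq(i,d)$ for some $d\in a\cap D$.
\item If $b=\sem{\forall p.\,p\vee(p\to a)}$, then $|b|=|a|+1$, where $\omega+1$ is read as $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1. The complement of $T$ is $\{\xi\mid\xi\leq v\}$. If $v\nVdash A$, then no $\xi\leq v$ forces
$A$, so $\sem A\subseteq T$. If $v\Vdash A$, then no $\xi\leq v$ forces $A\to t$, while all worlds
of $T$ do.

Item 2. The worlds that force $q_i$ and not $u$ are the ports $(i,d)$. The only world strictly above
$(i,d)$ is $d$, so $(i,d)\Vdash\neg\neg a$ iff $d\in a$.

Item 3. A world $\xi$ is in $b$ iff all worlds strictly above $\xi$ are in $a$. For necessity, take
as $p$ the set of those worlds. For sufficiency, note that if $\xi\notin p$, then every
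$\eta\geq\xi$ in $p$ is strictly above $\xi$. The worlds strictly above $c_j$ are
$c_0,\dots,c_{j-1}$. So $c_j\in b$ iff $j\leq|a|$.
\end{proof}

Let $\mathfrak B$ be the classical $\mathcal L$-structure whose elements are the upsets of $W$, in
which a term $e$ denotes $\sem{e^\circ}$, and in which:
\begin{itemize}
\item $a\approx b$ iff $|a|=|b|$;
\item $\Dom(a)$ iff $a$ names some element of $D$;
\item $R(a_1,\dots,a_k)$ iff $R(d_1,\dots,d_k)$ holds in $[0,N]$ for some $d_i\in a_i\cap D$.
\end{itemize}

\begin{lem}\label{lem:two}
Let $\varphi$ be a first-order formula over $\mathcal L$, with upsets assigned to its free variables.
Then $\sem{\varphi^\circ}=W$ if $\mathfrak B\models\varphi$, and $\sem{\varphi^\circ}=T$ otherwise.
\end{lem}

\begin{proof}
By induction on $\varphi$, using item 1 of Lemma~\ref{lem:basic} in the atomic cases.

Case $a\approx b$. We have $v\Vdash c\to(a\leftrightarrow b)$ iff $a$ and $b$ contain the same
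worlds $c_j$.

Case $\Dom(a)$. Both conjuncts have value $W$ or $T$. The first has value $W$ iff
$v\nVdash u\to\neg a$, that is, iff $a\cap D\neq\emptyset$. The second has value $W$ iff every upset
$b$ either contains $a\cap D$ or is disjoint from it, that is, iff $a\cap D$ has at most one element.

Case $R(a_1,\dots,a_k)$. The value is $W$ if some $\xi\geq v$ forces $p_R$ and none of the
$\Miss_i(a_i)$, and it is $T$ otherwise. By item 2 of Lemma~\ref{lem:basic}, the last condition on
$\xi$ says that, for each $i=1,\dots,k$, it lies below a port $(i,d_i)$ with $d_i\in a_i$. Since
$k\geq2$, such a $\xi$ is neither a port nor an element of $D$. The other worlds forcing $p_R$ are
the tuples $(R,d_1,\dots,d_k)$. These lie above $v$, and the only $i$-port above such a tuple is
$(i,d_i)$. So $\xi$ exists iff $\mathfrak B\models R(a_1,\dots,a_k)$.

Cases $\bot$, $\to$ and $\forall$. We have $\sem{\bot^\circ}=T$. On $\{T,W\}$, implication and
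intersection follow the classical truth tables. The propositional quantifier ranges over the
elements of $\mathfrak B$.
\end{proof}

\begin{lem}\label{lem:mark}
$w_d\Vdash\Mark(a)$ iff $a$ names $d$.
\end{lem}

\begin{proof}
As $w_d\notin T$, Lemma~\ref{lem:two} shows that $w_d\Vdash\Dom^\circ(a)$ iff $a$ names some
element. All worlds strictly above $w_d$ force $s$, and $w_d$ does not. So $w_d\Vdash\Miss_0(a)\to s$
iff $w_d\nVdash\Miss_0(a)$. The only $0$-port above $w_d$ is $(0,d)$. By item 2 of
Lemma~\ref{lem:basic}, the last condition therefore means $d\in a$.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:model}} (Countermodel)\textbf{.} If $\theta$ holds in $[0,N]$,
then $\Theta_\theta^\circ$, $H_1$, $H_2$ and $H_3$ have value $W$, and $o\nVdash\Phi_\theta$.

\begin{proof}
Case $\Theta_\theta^\circ$. The map $k\mapsto k+1$ on $\mathbb N\cup\{\omega\}$ is injective and
omits $0$. So $\mathfrak B\models\Inf$, by item 3 of Lemma~\ref{lem:basic}. The map that sends an
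element of $\Dom$ to the number it names is onto $[0,N]$. It preserves and reflects $\Le$, $\Add$
and $\Mul$, and it sends $\lo,\hi$ to $0,N$. The sentences $\Seg$ and $\theta$ have no equality
symbol, and they hold in $[0,N]$ when $\Dom$ is read as the whole segment. Hence
$\mathfrak B\models\Seg\wedge\theta^{\Dom}$. Apply Lemma~\ref{lem:two}.

Case $H_1$. Let $\xi$ force $\Mark(a)$ and $\Mark(b)$, but not $s$. Then $\xi\leq w_d$ for some $d$.
By Lemma~\ref{lem:mark}, both $a$ and $b$ name $d$. So $\mathfrak B\models\Step(a,b)$, and
$\Step^\circ(a,b)$ has value $W$.

Case $H_2$. Every world but $o$ forces $r$, so it suffices to consider $o$. Let $o$ force
$\Dom^\circ(a)$ and $\At(\dn p,a)$. As $o\notin T$, the upset $a$ names some $d$. Then
$w_d\Vdash\Mark(a)$ and $w_d\nVdash s$, so $w_d\Vdash\dn p$. As $w_d\notin T$, the value of $\dn p$
is $W$.

Case $H_3$. Again it suffices to consider $o$. Let $o$ force the two premises. We show
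$o\Vdash\At(p,\{d\})$ by induction on $d\leq N$. For $d=0$ this is the first premise. For $d<N$,
the formula $\Step^\circ(\{d\},\{d+1\})$ has value $W$ by Lemma~\ref{lem:two}. Since $o\nVdash r$,
the second premise takes us from $d$ to $d+1$. For $d=N$ we obtain $o\Vdash\At(p,h)$.

Finally, $o$ forces neither $t$ nor $r$. So the instance of $\Phi_\theta$ given by
Table~\ref{tab:model} fails at $o$.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:back}.} Let $n\geq1$. If $\F_{n+1}\vdash\Phi_\theta$, then
$\Z_n\vdash\pi_\theta$.

\begin{proof}
Fix a derivation of $\Phi_\theta$ in $\F_{n+1}$. We interpret this one derivation in $\Z_n$, with
$N$ as a free number variable. All inductions on syntax below take place outside $\Z_n$, so no truth
predicate is needed.

\emph{Upsets.} Code the worlds of $W_N$ by numbers. Code an upset $a$ by its finite part outside the
chain, together with $|a|$. The order, the set of codes and the membership relation are primitive
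recursive, uniformly in $N$. For each formula $\psi(\xi)$, possibly with other free variables,
$\Z_n$ proves:
\begin{center}
$(\dagger)$\quad if $\psi$ defines an upset of $W_N$, then this upset has a unique code.
\end{center}
Indeed, the finite part is coded by induction. On the chain, either $\psi(c_j)$ holds for all $j$,
or there is a least $j$ for which it fails.

\emph{Kinds.} The values of kind $*$ are the codes of upsets. The values of kind
$\kappa=\kappa_1\to\cdots\to\kappa_k\to*$, with $k\geq1$, are the graphs of the functions from values
of kinds $\kappa_1,\dots,\kappa_k$ to values of kind $*$. They form a definable class of relations,
whose type has order $\ord(\kappa)\leq n-1$. So $\Z_n$ can quantify over them. For $n=1$ the only
kind is $*$.

\emph{Constructors.} By recursion on a constructor $A$ of $\F_{n+1}$, the clauses of
Section~\ref{sec:back} give a formula of $\Z_n$ defining $\sem A$ from $N$ and the values of the free
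variables of $A$. Moreover, $\Z_n$ proves that this value exists and is unique. For $\to$ and
$\forall$ this follows from $(\dagger)$. For abstraction and application it follows from
comprehension and extensionality. By induction on $A$, $\Z_n$ proves that the value of $A[B/X]$ is
the value of $A$ with $\sem B$ assigned to $X$. Hence $\beta$-reduction provably preserves values.
Convertible constructors have a common reduct, so they provably have equal values.

\emph{Soundness.} By induction on the fixed derivation, for each of its sequents $\Gamma\vdash A$,
$\Z_n$ proves the following: for all $N$ and all values of the free variables, every world forcing
$\Gamma$ forces $A$. The rules for $\to$ and the introduction of $\forall$ are immediate from the
semantic clauses. The elimination of $\forall$ and conversion use the previous paragraph. Therefore
\[
\Z_n\vdash\forall N\,(o\Vdash\Phi_\theta\text{ in }W_N).
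\]

\emph{The countermodel.} For our fixed $\theta$, the proof of Theorem~\ref{thm:model} goes through in
$\PA$. It uses Lemma~\ref{lem:two}, and the transfer from $[0,N]$ to $\mathfrak B$, for finitely
many formulas only. Its quantifiers range over worlds and upsets, hence over numbers. The induction
on $d$ in the case $H_3$ is on an arithmetical formula. Therefore
\[
\PA\vdash\forall N\,(\theta^{\leq N}\to o\nVdash\Phi_\theta\text{ in }W_N).
\]
The two displayed statements give $\Z_n\vdash\forall N\,\neg\,\theta^{\leq N}$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:sep}}

\noindent\textbf{Theorem~\ref{thm:main}} (Non-conservativity)\textbf{.}
(1) If $\F\vdash\Phi[\pi]$, then $\PA\vdash\pi$.
(2) For $n\geq2$, $\F_{n+1}\vdash\Phi[\pi]$ iff $\Z_n\vdash\pi$.
(3) For $n\geq2$, $\Phi[\Con(\Z_{n-1})]$ is inhabited in $\F_{n+1}$ and not in $\F_n$.

\begin{proof}
By Proposition~\ref{prop:seg}, $\pi$ and $\pi_\theta$ are equivalent in every $\Z_n$. So item 1 is
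Theorem~\ref{thm:back} for $n=1$, and item 2 combines Theorems~\ref{thm:forth} and~\ref{thm:back}.

For item 3, let $\pi=\Con(\Z_{n-1})$. By (G), $\Z_n\vdash\pi$, so $\F_{n+1}\vdash\Phi[\pi]$. If
$\F_n\vdash\Phi[\pi]$, then Theorem~\ref{thm:back} would give $\Z_{n-1}\vdash\pi$, contradicting (G).
\end{proof}

\noindent\textbf{Corollary~\ref{cor:fa}.} For each $n\geq2$ there are two closed terms of $\F$ that
are contextually equivalent in $\F_n$ and not in $\F_{n+1}$.

\begin{proof}
Let $\Phi=\Phi[\Con(\Z_{n-1})]$, $M=\lambda x^{\Phi}.\true$ and $M'=\lambda x^{\Phi}.\false$. In
$\F_{n+1}$ the two terms are distinguished by applying them to an inhabitant of $\Phi$.

Let $K:(\Phi\to\Bool)\to\Bool$ be a closed term of $\F_n$. With $p$ a fresh type variable, consider
the normal form of $K\,f\,p\,y\,z$ in the context $f:\Phi\to\Bool,\ y:p,\ z:p$. Its type is $p$, so
it is $y$, or $z$, or has the form $f\,Q\cdots$ with $Q:\Phi$. In the last case, substituting
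$\Bool$ for $p$, $\true$ for $y$ and $z$, and $M$ for $f$ turns $Q$ into a closed inhabitant of
$\Phi$ in $\F_n$. This contradicts Theorem~\ref{thm:main}. So the normal form is $y$ or $z$. Then
$KM$ and $KM'$ are both convertible to $\true$, or both to $\false$.
\end{proof}

\noindent\textbf{Corollary~\ref{cor:speed}.} There is no computable function $g$ such that every
closed theorem of $\F$ with an $\F_3$-derivation of size $m$ has an $\F$-derivation of size at most
$g(m)$.

\begin{proof}
Let $\Phi=\Phi[\Con(\PA)]$. From a closed formula $B$ of $\F$ we can compute an $\F_3$-derivation of
$\Phi\vee B$, say of size $m_B$.

We claim that $\F\vdash\Phi\vee B$ iff $\F\vdash B$. One direction is clear. For the other, let
$M:\Phi\vee B$ be closed. In the context $f:\Phi\to p,\ f':B\to p$, the normal form of
$M\,p\,f\,f'$ is $f\,Q$ or $f'\,Q$. Substituting $\Bool$ for $p$ and constant functions for $f,f'$
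turns $Q$ into a closed inhabitant of $\Phi$ or of $B$. The first is impossible by
Theorem~\ref{thm:main}.

If $g$ existed, we could decide $\F\vdash B$ by inspecting the $\F$-derivations of size at most
$g(m_B)$, which are finite in number up to renaming. But provability in $\F$ is undecidable
\cite{Lob76,SU10}.
\end{proof}

\end{document}
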